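\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\let\bs\boldsymbol
\def\ba{\bs a}\def\bb{\bs b}\def\bff{\bs f}\def\bg{\bs g}\def\bh{\bs h}
\def\bt{\bs t}\def\bu{\bs u}\def\bv{\bs v}\def\bw{\bs w}\def\bx{\bs x}
\def\by{\bs y}\def\bz{\bs z}\def\bl{\bs\lambda}\def\bxi{\bs\xi}
\def\bga{\bs\gamma}\def\bth{\bs\theta}\def\bze{\bs\zeta}
\def\BA{\bs A}\def\BB{\bs B}\def\BE{\bs E}\def\BG{\bs G}\def\BH{\bs H}
\def\BM{\bs M}\def\BQ{\bs Q}\def\BR{\bs R}\def\BS{\bs S}\def\BU{\bs U}
\def\BV{\bs V}\def\BX{\bs X}\def\BY{\bs Y}\def\BZ{\bs Z}\def\I{\bs I}
\def\Ph{\bs\Phi}\def\Ps{\bs\Psi}\def\Sg{\bs\Sigma}\def\Ga{\bs\Gamma}
\def\BPi{\bs\Pi}\def\A{\mathcal A}\def\PP{\mathcal P}\def\KK{\mathcal K}
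\def\CC{\mathbb C}\def\E{\mathbb E}\def\Pr{\mathbb P}\def\eps{\epsilon}
\def\lag{\langle}\def\rag{\rangle}\def\TB{T^{\perp}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Convex Blind Deconvolution and Blind Demixing:\\
Optimal Sampling Rates and the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver observes one vector of length $L$. It is the sum of $r$ signals, each taken from a known random subspace of dimension $N$ and convolved with an unknown impulse response of length $K$. How large must $L$ be for nuclear norm minimization to recover all the signals and impulse responses? Ling and Strohmer gave a bound quadratic in $r$. Jung, Krahmer and St\"oger reduced it to $r(K\log K+\mu_h^2N)\log^3L$, where $\mu_h$ measures the coherence of the channels. We prove that $L\gtrsim rK+\mu^2N+K\log L$ suffices, where $\mu^2\le r\mu_h^2$ is a joint coherence. The first two terms can be replaced by a smaller quantity, which we show to be necessary for every choice of channels. For random channels and $K\asymp N$, the required number of measurements is therefore of order $(r+\log K)K$. If moreover $r,K\gg\log L$ and the subspaces are complex Gaussian, we prove that the program has a sharp phase transition at $L=r(K+N)+r(\sqrt K+\sqrt N)^2$.
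\end{abstract}

\section{Introduction}

Consider $r$ devices that transmit to one receiver at the same time. Device $i$ encodes a message $\bx_i\in\CC^N$ with a known $L\times N$ matrix $\BA_i$, and its signal passes through a channel with impulse response $\bff_i$. The receiver obtains
\begin{equation}\label{conv}
\by=\sum_{i=1}^r\bff_i*(\BA_i\bx_i),
\end{equation}
where $*$ is circular convolution. It knows that each $\bff_i$ is supported on its first $K$ entries, and nothing else about the channels or the messages. How many samples does it need to find them all, up to the unavoidable scaling of each pair $(\bff_i,\bx_i)$?

Ling and Strohmer~\cite{LS17} proposed a semidefinite program for this task. For Gaussian $\BA_i$ they proved that it succeeds when $L\gtrsim r^2\max\{K,\mu_h^2N\}$, up to logarithmic factors. Their experiments showed much more: a sharp transition at a small multiple of $r(K+N)$, which is essentially the number of unknowns. They asked for a theory that explains this. The following statement summarizes our answer.

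\begin{theorem}[Informal version]
Let the $\BA_i$ be independent complex Gaussian matrices.
\begin{enumerate}
\item The channels determine a number $D$, with $r(K+N)\le D\le r(K+\mu_h^2N)$, such that the program succeeds if $L\gtrsim D+K\log L$ and fails if $L\ll D$.
\item For random channels and $K\asymp N$, the threshold is of order $(r+\log K)K$.
\item If in addition $r,K\gg\log L$, the threshold is $(1+o(1))\big(r(K+N)+r(\sqrt K+\sqrt N)^2\big)$.
\end{enumerate}
\end{theorem}

Thus for random channels and $K\asymp N$, a bound $L\gtrsim r(K+N)$ free of logarithms holds precisely when $r\gtrsim\log K$. For $K=N$ and many users, the constant is $3$.

\subsection{Related work}

The case $r=1$ goes back to Ahmed, Recht and Romberg~\cite{ARR14}, whose bound is $\max\{K,\mu_h^2N\}\log^3L$. To our knowledge, the best guarantee for general $r$ is that of Jung, Krahmer and St\"oger~\cite{JKS18}. For the model~\eqref{conv} it reads
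\begin{equation}\label{jks}
L\gtrsim r\,(K\log K+\mu_h^2N)\log^3L .
\end{equation}
The proofs in~\cite{ARR14,LS17,JKS18} use the golfing scheme. It requires a partition of the measurements, and for general subspaces $\mu_h$ then depends on that partition. We use no such partition. Later work has focused on noise~\cite{KS21,KKS23,CFWY} and on nonconvex algorithms~\cite{LS19,DS18}. For matrix completion, superfluous logarithms were recently removed by other methods~\cite{Har26,Yan26}.

Sharp thresholds are known for dense Gaussian measurements and randomly oriented signals~\cite{CRPW12,ALMT14,MT13}. It was observed in~\cite{LS19} that the dense Gaussian threshold predicts the experiments for~\eqref{conv} well. That theory does not apply here, because our measurement matrices have rank one and a deterministic factor. Part 3 above proves the prediction for many users.

Our proofs borrow several ideas. The upper bound is a descent cone argument in the spirit of the small-ball method~\cite{Men15,Tro15}. Krahmer and St\"oger~\cite{KS21} brought this method, and the norm $\|\cdot\|_B$ below for $r=1$, to blind deconvolution. They obtained error bounds at large noise levels, which do not give exact recovery. Bounding a random functional on an $\ell_1$-ball by projecting it onto the subspace is a device from the theory of $\ell_1$-embeddings~\cite{Tal90,CP15}. Our weights come from the iteration of Rubio de Francia~\cite{RdF84}. The sharp threshold uses Gordon's inequality~\cite{Gor85}, a variant of the least squares certificate analyzed by Cand\`es and Recht~\cite{CR13}, and a standard resolvent calculation~\cite{PS11}.

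\subsection{Organization of this manuscript}

Section~\ref{s:prelim} sets up the model and defines $D$. The results are stated in Section~\ref{s:main}, compared with published experiments in Section~\ref{s:num}, and proved in Section~\ref{s:proofs}. Section~\ref{s:concl} lists what remains open. The Appendix contains the probabilistic tools we cite and some facts about Fourier matrices.

\section{Preliminaries and Basic Setup}\label{s:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\circ$ for the entrywise product. Inner products are linear in the first argument. For a tuple of matrices $\BZ=(\BZ_1,\dots,\BZ_r)$ we set $\|\BZ\|_*=\sum_i\|\BZ_i\|_*$ and $\|\BZ\|_F^2=\sum_i\|\BZ_i\|_F^2$. For a tuple $\bz=(\bz_1,\dots,\bz_r)$ of vectors in $\CC^L$ we set $|\bz|_l=(\sum_i|z_{i,l}|^2)^{1/2}$, and $\|\bz\|_p$ is the $\ell_p$-norm of $(|\bz|_l)_{l=1}^L$. A standard Gaussian array has independent $\mathcal N(0,1)$ entries in the real case and $\mathcal{CN}(0,1)$ entries in the complex case. The letters $C,c$ denote positive constants, absolute unless stated otherwise.

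\subsection{The basic model}

Let $\BB_i\in\CC^{L\times K_i}$ be deterministic with $\BB_i^*\BB_i=\I$. Let $\BA_i$ be independent $L\times N_i$ standard Gaussian matrices, real or complex. Denote their rows by $\bb_{i,l}^*$ and $\ba_{i,l}^*$, and put $K=\max K_i$ and $N=\max N_i$. As in~\cite{LS17}, define
\[
\A_i(\BZ_i)=(\bb_{i,l}^*\BZ_i\ba_{i,l})_{l=1}^L,\qquad
\A_i^*(\bl)=\BB_i^*\diag(\bl)\BA_i,\qquad
\A(\BZ)=\sum_{i=1}^r\A_i(\BZ_i).
\]
The unknown $\BX$ consists of the matrices $\BX_i=\alpha_i\bh_i\bx_i^*$, with fixed unit vectors $\bh_i,\bx_i$ and arbitrary $\alpha_i>0$. Given $\by=\A(\BX)$, we solve
\begin{equation}\label{sdp}
\min\ \sum_{i=1}^r\|\BZ_i\|_*\quad\text{subject to}\quad\A(\BZ)=\by
\end{equation}
over complex matrices. If a real $\BX$ is the unique minimizer, it is also the unique minimizer among real matrices.

We speak of the \emph{Fourier model} when all $N_i=N$ and all $\BB_i$ equal
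\[
\BB=L^{-1/2}\big(e^{-2\pi\mathrm ikl/L}\big)_{1\le l\le L,\ 0\le k<K}.
\]
With complex $\BA_i$ this is~\eqref{conv} in the frequency domain, up to scaling and conjugation.

\subsection{Incoherence conditions on the matrices $\BB_i$}

Set
\[
K_\mu=L\max_{i,l}\|\bb_{i,l}\|^2,\qquad
\widetilde K=L\max_l\sum_{k=1}^L\max_i|\bb_{i,l}^*\bb_{i,k}|^2 .
\]
In the notation of~\cite{LS17}, $K\le K_\mu\le\mu_{\max}^2K$. Since $\sum_k|\bb_{i,l}^*\bb_{i,k}|^2=\|\bb_{i,l}\|^2$, we have $K_\mu\le\widetilde K\le sK_\mu$, where $s\le r$ is the number of distinct $\BB_i$. In the Fourier model $K_\mu=\widetilde K=K$. For low-frequency DFT matrices of different widths, $|\bb_{i,l}^*\bb_{i,k}|\le\min\{K/L,1/(2|l-k|)\}$ in cyclic distance, and so $\widetilde K\le3K$.

The individual and the joint coherence of the channels are
\[
\mu_h^2=L\max_{i,l}|\bb_{i,l}^*\bh_i|^2,\qquad
\mu^2=L\max_l\sum_{i=1}^r|\bb_{i,l}^*\bh_i|^2 .
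\]
This $\mu_h$ is no larger than the one in~\cite{LS17}, and $r\le\mu^2\le r\mu_h^2$. The joint coherence is much smaller than $r\mu_h^2$ when the spectral peaks of different users do not coincide. The quantity that governs the program is
\begin{equation}\label{defD}
D=\min\big\{K_\mu\|\bz\|_2^2+NL\|\bz\|_\infty^2:\ \BB_i^*\bz_i=\bh_i\text{ for all }i\big\}.
\end{equation}
Every admissible $\bz$ has $L\|\bz\|_\infty^2\ge\|\bz\|_2^2\ge r$, and $\bz_i=\BB_i\bh_i$ is admissible. Hence
\begin{equation}\label{rangeD}
r(K_\mu+N)\le D\le rK_\mu+\mu^2N .
\end{equation}

\section{Main Results}\label{s:main}

\subsection{The noiseless case}

\begin{theorem}[Main Theorem]\label{t:main}
Let $\alpha\ge1$ and $L\ge3$. Suppose that
\begin{equation}\label{cond}
L\ge C\big(D+\alpha\widetilde K\log L\big)\qquad\text{or}\qquad
L\ge C\big(\mu^2(K_\mu+N)+\alpha K_\mu\log L\big).
\end{equation}
Then $\BX$ is the unique minimizer of~\eqref{sdp} with probability at least $1-L^{-\alpha}$.
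\end{theorem}

For arbitrary $\BB_i$, the first condition holds when $L\gtrsim r(\mu_{\max}^2K\log L+\mu_h^2N)$. In the Fourier model it holds when
\[
L\gtrsim rK+\mu^2N+K\log L .
\]
This improves~\eqref{jks} for every $r$, including $r=1$. The remaining logarithm multiplies neither $r$ nor $N$.

\subsection{Are these conditions necessary?}

\begin{theorem}[Converse]\label{t:conv}
In the Fourier model, for all parameters and all $\bh_i,\bx_i$,
\[
\Pr\big(\BX\text{ is a minimizer of~\eqref{sdp}}\big)\le Ce^{-cD/L}+CKe^{-crN}.
\]
\end{theorem}

Suppose that $rN\gg\log K$. Then the two theorems determine the threshold up to a constant factor for every tuple of channels with $D\gtrsim K\log L$. This includes all channels once $r\gtrsim\log L$. In particular, the dependence on coherence is a property of the program and not of the proof. The additive term in~\eqref{cond} is needed as well, up to an iterated logarithm.

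\begin{proposition}\label{p:log}
Let $r=1$, $K=N\to\infty$ and $L=mK$ with an integer $m\le\log K/(2\log\log K)$. There are $\BB_1$ and $\bh_1$ with $K_\mu=\widetilde K=K$ and $D=2K$ such that $\BX$ is a minimizer with probability $o(1)$.
\end{proposition}

\subsection{The phase transition}

\begin{theorem}[Sharp threshold]\label{t:sharp}
Consider a sequence of Fourier models with complex $\BA_i$, in which $K/N$ is bounded away from $0$ and $\infty$ and $\min\{r,K\}/\log L\to\infty$. Assume that
\begin{equation}\label{flat}
\max_l\Big|\frac Lr\sum_{i=1}^r|\bb_{i,l}^*\bh_i|^2-1\Big|\to0,\qquad\frac{\mu_h^2}r\to0,
\end{equation}
and let
\[
L_*=r(K+N)+r(\sqrt K+\sqrt N)^2 .
\]
If $\liminf L/L_*>1$, then $\BX$ is the unique minimizer of~\eqref{sdp} with probability tending to one. If $\limsup L/L_*<1$, then the probability that $\BX$ is a minimizer tends to zero.
\end{theorem}

Condition~\eqref{flat} asks that the total power spectrum of the channels be nearly flat and that no single user dominate it. Random channels have this property.

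\begin{corollary}[Random channels]\label{c:rand}
In the Fourier model, let the $\bh_i$ be uniform on the unit sphere of $\CC^K$, independent of each other and of the $\BA_i$. Let $K\asymp N\to\infty$.
\begin{enumerate}
\item Recovery has probability $1-o(1)$ if $L\ge C(r+\log K)K$, and probability at most $0.01+o(1)$ if $L\le c(r+\log K)K$. Here $c,C$ depend only on the bounds for $K/N$.
\item If the $\BA_i$ are complex and $\min\{r,K\}/\log L\to\infty$, the conclusions of Theorem~\ref{t:sharp} hold.
\end{enumerate}
\end{corollary}

\subsection{Noisy data}

\begin{theorem}[Stability]\label{t:noise}
Assume~\eqref{cond}. With probability at least $1-L^{-\alpha}$, the following holds for all $\eta$ and $\hat\by$ with $\|\hat\by-\A(\BX)\|\le\eta$. Every minimizer $\hat\BX$ of $\|\BZ\|_*$ subject to $\|\A(\BZ)-\hat\by\|\le\eta$ satisfies
\[
\|\hat\BX-\BX\|_F\le28\sqrt{K_\mu}\,\eta .
\]
\end{theorem}

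The amplification factor does not depend on $r$ or $N$. It is at least of order $r\sqrt{\max\{K,N\}}$ in~\cite{LS17}. In the Fourier model, the factor in~\cite{JKS18} is $\sqrt{r\max\{1,rKN/L\}\log L}$, which can be smaller than ours when $L$ is large. Some dimensional factor is unavoidable for general $\BB_i$~\cite{KS21}.

\section{Comparison with Numerical Simulations}\label{s:num}

We report no new experiments, but two from~\cite{LS17} can be compared with the theory.

For $K=30$, $N=25$ and $r\le7$, the transition was observed near $L=80r$. The unknowns in that experiment are real, so counting $2L$ real equations suggests the value $L_*/2\approx82r$. The experiment lies outside the hypotheses of Theorem~\ref{t:sharp}, and we offer the agreement only as a consistency check.

In the second experiment $r=1$, and $\bh$ has $s$ equal entries followed by zeros. The threshold was seen to grow linearly in $\mu_h^2=s$. Here $D\asymp K+sN$, which gives the same growth. The upper bound is~\eqref{rangeD}. For the lower bound, take $\bth_0$ from Lemma~\ref{l:fourier} with $s$ in place of $K$, padded with zeros. Every admissible $\bz$ satisfies $c\le|\lag\bh,\bth_0\rag|\le\|\bz\|_\infty\|\BB\bth_0\|_1\le C\|\bz\|_\infty\sqrt{L/s}$.

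\section{Proofs}\label{s:proofs}

After recalling the optimality conditions, we prove a weighted $\ell_1$ lower bound for $\A$ on the descent cone. It gives Theorems~\ref{t:main} and~\ref{t:noise}. The lower bounds come from the fact that a dual certificate must be small on every short band of frequencies. Theorem~\ref{t:sharp} is proved last. The labels (G1)--(G7) refer to the Appendix.

\subsection{Sufficient and necessary conditions}

Let $\BE=(\bh_i\bx_i^*)_i$, $T_i=\{\bu\bx_i^*+\bh_i\bv^*\}$ and $T=T_1\times\dots\times T_r$. Write $\PP_T$ for the orthogonal projection onto $T$ and $\BZ_{\TB}=\BZ-\PP_T\BZ$. The subdifferential of the nuclear norm gives two standard facts. First,
\begin{equation}\label{subgr}
\|\BX+\BZ\|_*\ge\|\BX\|_*+\re\lag\BZ,\BE\rag+\|\BZ_{\TB}\|_* .
\end{equation}
Second, if $\BX$ is a minimizer, then there is a \emph{dual certificate}, that is, a vector $\bl\in\CC^L$ with
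\begin{equation}\label{cert}
\PP_T\A^*(\bl)=\BE,\qquad\max_i\|\A_i^*(\bl)\|\le1 .
\end{equation}
In particular $\A_i^*(\bl)\bx_i=\bh_i$. Define
\[
\sigma_l(\BZ)=\Big(\sum_i\|\bb_{i,l}^*\BZ_i\|^2\Big)^{1/2},\qquad\|\BZ\|_B=\sum_l\sigma_l(\BZ).
\]
Then $\A(\BZ)_l$ is a centered Gaussian variable with $\E|\A(\BZ)_l|^2=\sigma_l(\BZ)^2$. From $\sum_l\bb_{i,l}\bb_{i,l}^*=\I$ we obtain
\begin{equation}\label{basic}
|\lag\BZ,\BM\rag|\le\sum_l\sigma_l(\BZ)\sigma_l(\BM),\qquad
\|\BZ\|_F\le\sqrt{K_\mu/L}\,\|\BZ\|_B .
\end{equation}
The second bound follows from the first with $\BM=\BZ$, because $\sigma_l(\BZ)\le\sqrt{K_\mu/L}\,\|\BZ\|_F$.

\subsection{A weighted lower bound on the descent cone}

\begin{lemma}[Key Lemma]\label{l:key}
There is $c_1>0$ with the following property. Let $p=\alpha\log L$, let $\bz$ be admissible in~\eqref{defD}, and let $\bw$ be a deterministic vector with positive entries. Put $s_{i,l}^2=\sum_k|\bb_{i,l}^*\bb_{i,k}|^2w_k^2$ and assume that, for all $l$,
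\begin{equation}\label{W}
w_l\ge|\bz|_l,\qquad
\frac{K_\mu}L\|\bw\|^2+N\|\bw\|_\infty^2\le c_1,\qquad
\sum_is_{i,l}^2+p\max_is_{i,l}^2\le c_1w_l^2 .
\end{equation}
Then with probability at least $1-L^{-\alpha}$, every $\BZ$ with $\|\BX+\BZ\|_*\le\|\BX\|_*$ satisfies
\begin{equation}\label{keyineq}
\sum_lw_l\sigma_l(\BZ)\le7\sum_lw_l|\A(\BZ)_l| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The descent cone.}
Let $\BZ_i'=\BZ_i(\I-\bx_i\bx_i^*)$. If $\|\BX+\BZ\|_*\le\|\BX\|_*$, then~\eqref{subgr} gives $\|\BZ_{\TB}\|_*\le\sum_i\|\bh_i^*\BZ_i\|$. Since $\BZ_i'=\bh_i\bh_i^*\BZ_i'+(\BZ_{\TB})_i$ and $\bh_i^*=\sum_l\bar z_{i,l}\bb_{i,l}^*$, we get
\[
\|\BZ'\|_*\le2\sum_i\|\bh_i^*\BZ_i\|\le2\sum_l|\bz|_l\,\sigma_l(\BZ)\le2\sum_lw_l\sigma_l(\BZ).
\]
By homogeneity, it suffices to prove~\eqref{keyineq} on the set
\[
\KK=\Big\{\BZ:\ \sum_lw_l\sigma_l(\BZ)=1,\ \|\BZ'\|_*\le2\Big\}.
\]

\emph{Step 2: Contraction.}
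Let
\[
\Delta=\sup_{\BZ\in\KK}\Big|\sum_lw_l\big(|\re\A(\BZ)_l|-\E|\re\A(\BZ)_l|\big)\Big| .
\]
The set $\KK$ is invariant under multiplication by $\mathrm i$, so $\Delta$ also controls the imaginary parts. Moreover $\E|\re\A(\BZ)_l|+\E|\im\A(\BZ)_l|\ge\sqrt{2/\pi}\,\sigma_l(\BZ)$. Hence on $\KK$ we have $2\sum_lw_l|\A(\BZ)_l|\ge\sqrt{2/\pi}-2\Delta$, and~\eqref{keyineq} follows whenever $\Delta\le1/4$. With $\Ga=\A^*(\bw)$, (G3) gives
\begin{equation}\label{contr}
\|\Delta\|_{L^p}\le4\Big\|\sup_{\BZ\in\KK}|\lag\BZ,\Ga\rag|\Big\|_{L^p}.
\end{equation}

\emph{Step 3: Splitting $\Ga$.}
Let $\Omega_i$ be the event $\|\Ga_i\|>1/100$. Put $\BM_i=\Ga_i$ on $\Omega_i$ and $\BM_i=\Ga_i\bx_i\bx_i^*$ otherwise. In both cases $|\lag\BZ_i,\Ga_i-\BM_i\rag|\le\|\BZ_i'\|_*/100$. By~\eqref{basic},
\begin{equation}\label{split}
\sup_{\BZ\in\KK}|\lag\BZ,\Ga\rag|\le\frac1{50}+\max_l\frac{\sigma_l(\BM)}{w_l}.
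\end{equation}
The matrix $\BB_i^*\diag(\bw)$ has Frobenius norm at most $\sqrt{c_1}$ and operator norm at most $\sqrt{c_1/N}$. By (G1) and (G2), $\Pr(\Omega_i)\le e^{-4N}$ if $c_1$ is small.

The row $\bb_{i,l}^*\Ga_i$ has independent centered Gaussian entries of second moment $s_{i,l}^2$. If $s_{i,l}=0$ it vanishes. Otherwise $\E\exp(\|\bb_{i,l}^*\Ga_i\|^2/4s_{i,l}^2)\le2^{N/2}$, and the Cauchy--Schwarz inequality yields
\[
\E\exp\big(\mathbf 1_{\Omega_i}\|\bb_{i,l}^*\Ga_i\|^2/8s_{i,l}^2\big)\le1+e^{-2N}2^{N/4}\le2 .
\]
The scalar $\bb_{i,l}^*\Ga_i\bx_i$ is also Gaussian with second moment $s_{i,l}^2$. Therefore $\|\bb_{i,l}^*\BM_i\|^2$ has $\psi_1$-norm at most $Cs_{i,l}^2$. These variables are independent in $i$, so (G4) and~\eqref{W} give $\|\sigma_l(\BM)^2\|_{L^p}\le Cc_1w_l^2$.

Taking the maximum over $l$ costs a factor $L^{1/p}\le e$ in $L^p$. From~\eqref{contr} and~\eqref{split} we conclude that $e\|\Delta\|_{L^p}\le4e/50+C\sqrt{c_1}\le1/4$ for small $c_1$. Markov's inequality gives $\Pr(\Delta>1/4)\le e^{-p}=L^{-\alpha}$.
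\end{proof}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:noise}}

Assume the first condition in~\eqref{cond}, and let $\bz$ attain the minimum in~\eqref{defD}. The symmetric nonnegative matrix $\BH$ with entries
\[
H_{lk}=\sum_i|\bb_{i,l}^*\bb_{i,k}|^2+p\max_i|\bb_{i,l}^*\bb_{i,k}|^2
\]
has row sums at most $t=(rK_\mu+p\widetilde K)/L$. Its norms on $\ell_1$ and on $\ell_\infty$ are therefore at most $t$. Define $\bw$ by
\[
\bw\circ\bw=\sum_{n\ge0}(2t)^{-n}\BH^n\bv,\qquad v_l=|\bz|_l^2+\|\bz\|_2^2/L .
\]
Then $w_l^2\ge v_l$, $\|\bw\|^2\le4\|\bz\|_2^2$, $\|\bw\|_\infty^2\le4\|\bz\|_\infty^2$, and $\BH(\bw\circ\bw)\le2t\,\bw\circ\bw$ entrywise. The left-hand side of the second inequality in~\eqref{W} is thus at most $4D/L$, and that of the third is at most $2tw_l^2$. Since $rK_\mu\le D$, \eqref{W} holds when $C$ is large.

Under the second condition in~\eqref{cond}, take $\bz_i=\BB_i\bh_i$ and $w_l=\mu/\sqrt L$. Then $s_{i,l}^2\le w_l^2K_\mu/L$, and~\eqref{W} holds because $r\le\mu^2$.

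In both cases $\|\bw\|\le2\sqrt L\min_lw_l$. The error $\BZ=\hat\BX-\BX$ satisfies $\|\BX+\BZ\|_*\le\|\BX\|_*$ and $\|\A(\BZ)\|\le2\eta$. Lemma~\ref{l:key} gives
\[
\|\BZ\|_B\le\frac{14\|\bw\|\eta}{\min_lw_l}\le28\sqrt L\,\eta .
\]
Now~\eqref{basic} proves Theorem~\ref{t:noise}. The case $\eta=0$ is Theorem~\ref{t:main}.\qed

\subsection{Proof of the lower bounds}

In the Fourier model we write $m=L/K$ and $\bb_l=\bb_{i,l}$. We use the arcs $I_j$, the vectors $\bth_j$ and the kernel $\BV$ of Lemma~\ref{l:fourier}.

\begin{lemma}\label{l:local}
There is $c_2>0$ such that, if $L\le c_2rKN$, the following holds with probability at least $1-2Ke^{-crN}$. Every $\bl$ with $\max_i\|\A_i^*(\bl)\|\le1$ satisfies
\[
\max_j\|\bl_{I_j}\|^2\le Cm/N,\qquad\|\bl\|^2\le Cm .
\]
\end{lemma}

\begin{proof}
Let $M$ be a large absolute constant. Consider the submatrix of $[\BA_1,\dots,\BA_r]$ whose rows lie in the arcs $I_{j'}$ with $|j'-j|\le M$. It has at most $(4M+2)c_2rN$ rows. By (G2), if $c_2$ is small, then with the stated probability all $K$ such submatrices have their singular values in $[\frac12\sqrt{rN},2\sqrt{rN}]$.

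Put $\BY_i=\A_i^*(\bl)$, $\ell_j=\|\bl_{I_j}\|$ and $\kappa_j^2=\sum_i\|\bth_j^*\BY_i\|^2$. We have $\bth_j^*\BY_i=\sum_l\overline{(\BB\bth_j)_l}\,\lambda_l\ba_{i,l}^*$. Bound the contribution of the arcs with $|j'-j|\le M$ from below, and that of each other arc from above. Lemma~\ref{l:fourier}(a) gives
\[
\ell_j\le C\sqrt{\frac m{rN}}\,\kappa_j+C\sum_{|j'-j|>M}\frac{\ell_{j'}}{|j'-j|^2},
\]
with $C$ independent of $M$. For large $M$, the last term is a convolution of norm at most $1/2$ on $\ell_\infty$ and on $\ell_2$, so it can be absorbed. It remains to note that $\kappa_j^2\le r$ and $\sum_j\kappa_j^2\le C\sum_i\|\BY_i\|_F^2\le CrN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
By~\eqref{rangeD} and $\mu^2\le rK$ we have $D\le2rKN$. So the claim is trivial, for large $C$, unless $L\le c_2rKN$. We assume this inequality.

The number $\sqrt D$ is a quotient norm of $(\bh_i)_i$. By duality there are deterministic $\bu_i\in\CC^K$ and tuples $\bz',\bz''$ with
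\[
\sum_i\lag\bh_i,\bu_i\rag=\sqrt D,\qquad\BB\bu_i=\bz_i'+\bz_i'',\qquad
\|\bz'\|_2\le\sqrt K,\qquad\|\bz''\|_1\le\sqrt{NL}.
\]
Since $\BV\BB=\BB$, also $\BB\bu_i=\BV\bz_i'+\BV\bz_i''$. Put $\bg_i=\overline{\BA_i\bx_i}$, $\bze'=\sum_i\bg_i\circ\BV\bz_i'$ and $\bze''=\sum_i\bg_i\circ\BV\bz_i''$. A dual certificate satisfies $\bh_i=\BB^*(\bl\circ\bar\bg_i)$. On the event of Lemma~\ref{l:local}, its existence therefore implies
\[
\sqrt D=\lag\bl,\bze'+\bze''\rag\le\Xi:=C\sqrt m\,\|\bze'\|+C\sqrt{m/N}\sum_j\|\bze''_{I_j}\| .
\]
Lemma~\ref{l:fourier}(b) gives $\E\|\bze'\|\le C\sqrt K$ and
\[
\E\sum_j\|\bze''_{I_j}\|\le\sum_k|\bz''|_k\sum_j\Big(\sum_{l\in I_j}V_{lk}^2\Big)^{1/2}
\le\frac{C\|\bz''\|_1}{\sqrt m}\le C\sqrt{NK}.
\]
Thus $\Xi$ is a seminorm of a Gaussian vector with $\E\,\Xi\le C\sqrt L$. By (G1), $\Pr(\Xi\ge\sqrt D)\le Ce^{-cD/L}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:log}]
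Split the rows into blocks $I_1,\dots,I_K$ of size $m$. For $l\in I_j$, let $\bb_{1,l}$ be $m^{-1/2}$ times the $j$-th coordinate vector. Let all entries of $\bh_1$ equal $K^{-1/2}$. Then $K_\mu=\widetilde K=K$, $\mu=1$ and $D=2K$.

Suppose that $\bl$ is a dual certificate. Row $j$ of $\A_1^*(\bl)$ is $m^{-1/2}\sum_{l\in I_j}\lambda_l\ba_{1,l}^*$ and has norm at most $1$. Outside an event of probability $o(1)$, (G2) gives $\|\bl_{I_j}\|\le2\sqrt{m/K}$ for all $j$. The equation $\A_1^*(\bl)\bx_1=\bh_1$ then forces $\|(\BA_1\bx_1)_{I_j}\|\ge1/2$ for all $j$. These $K$ events are independent, and each fails with probability at least $(c/m)^m\ge K^{-1/2-o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rand}]
The variables $L|\bb_l^*\bh_i|^2$ have mean one and bounded $\psi_1$-norm, and they are independent in $i$. By Bernstein's inequality and a union bound, with probability $1-O(1/L)$,
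\[
\mu_h^2\le C\log L,\qquad
\max_l\Big|\sum_iL|\bb_l^*\bh_i|^2-r\Big|\le C\big(\sqrt{r\log L}+\log L\big).
\]
Part 2 follows from Theorem~\ref{t:sharp}. We also get $D\le C(r+\log L)K$. Since $\log L=\log K+\log(L/K)$, Theorem~\ref{t:main} gives the first half of part 1.

As $\sum_j\bth_j\bth_j^*\preceq C\I$, some $cK$ of the unit vectors $\bth_j$ are at mutual distance at least $1$. Sudakov's inequality and concentration on the sphere~\cite{Ver18} give $\max_j|\lag\bh_1,\bth_j\rag|\ge c\sqrt{\log K/K}$ with probability $1-o(1)$. Every admissible $\bz$ satisfies $|\lag\bh_1,\bth_j\rag|\le\|\bz\|_\infty\|\BB\bth_j\|_1\le C\sqrt m\,\|\bz\|_\infty$. Hence $D\ge cN\log K$. Together with~\eqref{rangeD} and Theorem~\ref{t:conv}, this gives the second half.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}

We may pass to subsequences. If $L/L_*\to\infty$, Theorem~\ref{t:main} applies, and if $L/L_*\to0$, Theorem~\ref{t:conv} applies. So assume that $K/N$ converges and that
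\[
\frac{r(K+N)}L\to\delta\in(0,\infty),\qquad\frac{r(\sqrt K+\sqrt N)^2}L\to\beta\ge\delta .
\]
We must prove success if $\beta+\delta<1$ and failure if $\beta+\delta>1$. Note that $m/\log L\to\infty$ and $N\mu_h^2/L\to0$. We fix a parameter $\eps\in(0,1)$. Constants may depend on the limits above but not on $\eps$. Terms $o(1)$ may depend on $\eps$ and are uniform in $i$ and $l$.

\subsubsection{Decoupling the signal from the tangent space}

By unitary invariance, take each $\bx_i$ to be the first coordinate vector. Write $\bar\BA_i=[\bg_i,\BA_i']$, $\hat\bh_i=\BB\bh_i$ and $\sigma_l=\sigma_l(\BE)$. By~\eqref{flat}, $\sigma_l^2=(1+o(1))r/L$.

An element of $T_i$ has the form $[\bu_i,\bh_i\bv_i^T]$, and the coordinates $(\bu_i,\bv_i)_i$ identify $T$ isometrically with $\CC^{r(K+N-1)}$. The restriction of $\A$ to $T$ is the matrix
\[
\Ph=\big[\diag(\bg_i)\BB,\ \diag(\hat\bh_i)\BA_i'\big]_{i=1}^r .
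\]
The columns of $\Ph^*$ are independent circular Gaussian vectors with covariances
\[
\Sg_l=\bigoplus_i\big(\bb_l\bb_l^*\oplus|\hat h_{i,l}|^2\I_{N-1}\big).
\]
These satisfy
\begin{equation}\label{Sigma}
\sum_l\Sg_l=\I,\qquad\|\Sg_l\|\le\frac1m,\qquad\Tr\Sg_l=\delta+o(1),\qquad
\sigma_l(\BZ)=\|\Sg_l^{1/2}\BZ\|\quad(\BZ\in T).
\end{equation}

Define $\bxi$ by $\sigma_l\xi_l=(\Ph\BE)_l=\sum_ig_{i,l}\hat h_{i,l}$. It is a standard Gaussian vector. The variables $g_{i,l}-\xi_l\overline{\hat h_{i,l}}/\sigma_l$ are independent of $\bxi$. Therefore
\begin{equation}\label{decouple}
\Ph=\Ph_0+\diag(\bxi)\Ps,\qquad
(\Ps\BZ)_l=\frac1{\sigma_l}\sum_i\overline{\hat h_{i,l}}\,(\BB\bu_i)_l,
\end{equation}
where $\bxi$ is independent of $\Ph_0$ and the $\BA_i'$ jointly. If $\bs\psi_l^*$ is row $l$ of $\Ps$, the columns of $\Ph_0^*$ are independent with covariances $\Sg_l^0=\Sg_l-\bs\psi_l\bs\psi_l^*$. Direct computation gives
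\begin{equation}\label{Psi}
\|\bs\psi_l\|^2=\frac1m,\qquad
\Tr(\Sg_l\Ps^*\Ps)=\sum_k|\bb_l^*\bb_k|^2=\frac1m,\qquad
\sum_l\sigma_l(\Ps\BZ)_l=\lag\BZ,\BE\rag .
\end{equation}

Let $\BPi$ be the orthogonal projection of $\CC^L$ onto the frequencies $|k|<K$. It is a real symmetric matrix. The vector $(\sigma_l(\Ps\BZ)_l)_l$ lies in its range, so $\rank\Ps<2K$.

\begin{lemma}\label{l:smooth}
Let $\BU,\BU'$ be deterministic $L\times L$ matrices of bounded norm, let $\bga$ be a standard complex Gaussian vector, and let $\bt=(\BU\bga)\circ\overline{\BU'\bga}$. With probability $1-O(L^{-2})$,
\[
\|\BPi(\bt-\E\bt)\|_\infty=o(1),\qquad
\|\diag(\BU\bga)\BB\|^2\le\max_l(\BU\BU^*)_{ll}+o(1).
\]
\end{lemma}

\begin{proof}
Each row of $\BPi$ has entries bounded by $2/m$ and squared norm at most $2/m$. So $(\BPi\bt)_l$ is a quadratic form in $\bga$ whose matrix has Frobenius norm $O(m^{-1/2})$ and operator norm $O(1/m)$. The first claim follows from (G4) and $m\gg\log L$. For the second, take $\BU'=\BU$ and use
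\[
\BB^*\diag(\bt)\BB=\BB^*\diag\big(\E\bt+\BPi(\bt-\E\bt)\big)\BB .\qedhere
\]
\end{proof}

\subsubsection{The diagonal of the resolvent}

Let $\BQ=\eps(\eps\I+\Ph_0\Ph_0^*)^{-1}$, so that $0\preceq\BQ\preceq\I$. Define $\BQ^{(i)}$ in the same way after deleting the block $\diag(\hat\bh_i)\BA_i'$ from $\Ph_0$. Let $q$ be the positive solution of
\[
\varphi(q):=q+\frac{\delta q}{\eps+q}=1 .
\]
Then $q>1-\delta$, and $q\to\max\{1-\delta,0\}$ as $\eps\to0$.

\begin{lemma}\label{l:diag}
With probability $1-O(L^{-2})$, $\max_l|Q_{ll}-q|=o(1)$. The same holds for each $\BQ^{(i)}$.
\end{lemma}

\begin{proof}
Since $\|\Ph_0^*\BQ\|\le\sqrt\eps/2$, differentiation shows that $\BQ$ is an $\eps^{-1/2}$-Lipschitz function of $\Ph_0$ in operator norm. By~\eqref{Sigma}, $Q_{ll}$ is then an $(\eps m)^{-1/2}$-Lipschitz function of a standard Gaussian array. Put $q_l=\E Q_{ll}$. By (G1), $\max_l|Q_{ll}-q_l|=o(1)$ both in mean and with probability $1-O(L^{-2})$.

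Let $\bs\phi_l^*$ be row $l$ of $\Ph_0$ and $\BR=(\eps\I+\Ph_0^*\Ph_0)^{-1}$. Then $Q_{ll}=1-\bs\phi_l^*\BR\bs\phi_l$, and Gaussian integration by parts gives
\[
\E[\bs\phi_l\bs\phi_l^*\BR]=\Sg_l^0\,\E[Q_{ll}\BR].
\]
Put $\BS=\sum_lq_l\Sg_l^0$. Summing over $l$ gives $\|(\eps\I+\BS)\E\BR-\I\|=o(1)$. Taking the trace for a single $l$ then gives
\begin{equation}\label{dyson}
1-q_l=q_l\Tr\big(\Sg_l^0(\eps\I+\BS)^{-1}\big)+o(1).
\end{equation}
Let $q_-$ and $q_+$ be the smallest and the largest $q_l$. We have $q_-(\I-\Ps^*\Ps)\preceq\BS\preceq q_+\I$ and $\Ps^*\Ps\preceq\I$. By convexity of $t\mapsto(\eps+q_-(1-t))^{-1}$ on $[0,1]$,
\[
\frac{\I}{\eps+q_+}\preceq(\eps\I+\BS)^{-1}\preceq\frac{\I}{\eps+q_-}+\frac{\Ps^*\Ps}\eps .
\]
Insert this into~\eqref{dyson} at the two extremal indices and use~\eqref{Sigma} and~\eqref{Psi}. The result is $\varphi(q_+)\le1+o(1)$ and $\varphi(q_-)\ge1-o(1)$. Since $\varphi'\ge1$, both $q_\pm$ equal $q+o(1)$.

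Deleting the block of user $i$ changes $\Tr\Sg_l$ by at most $N\mu_h^2/L=o(1)$. So the same proof applies to $\BQ^{(i)}$.
\end{proof}

\subsubsection{A null space property}

The next lemma allows us to work with an approximate certificate. It must hold down to the threshold, where the unspecified constant of Lemma~\ref{l:key} is of no use.

\begin{lemma}\label{l:nsp}
If $\delta<1/2$, there is $c_3>0$ such that, with probability $1-o(1)$, every nonzero $\BZ\in\ker\A$ satisfies
\[
\|\BZ_{\TB}\|_*>c_3\sqrt{r/L}\,\|\BZ\|_B .
\]
\end{lemma}

\begin{proof}
Choose an integer $n$ with $\log L\ll n\ll\min\{m,\sqrt L\}$, and partition the rows into arcs $J$ with $n$ or $n+1$ elements. Put $\rho^2=1/n+4\pi/m=(1+o(1))/n$ and
\[
\KK=\big\{\BZ:\|\BZ\|_B=1,\ \|\BZ_{\TB}\|_*\le c_3\sqrt{r/L}\big\},\qquad
\Lambda=\big\{\bl\in\mathbb R^L:\|\bl_J\|\le1\text{ for all }J\big\}.
\]
Let $\bga\in\mathbb R^L$ be a real standard Gaussian vector and $\Ga$ an independent tuple of complex standard Gaussian $K\times N$ matrices. On $\KK\times\Lambda$ we compare
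\[
\mathsf X_{\BZ,\bl}=\sqrt2\sum_l\lambda_l\re\A(\BZ)_l,\qquad
\mathsf Y_{\BZ,\bl}=\sum_l\lambda_l\gamma_l\sigma_l(\BZ)+\sqrt2\,\rho\re\lag\BZ,\Ga\rag .
\]
For two elements $\BZ,\widetilde\BZ$ of $\KK$, let
\[
d_l=\sigma_l(\BZ-\widetilde\BZ)^2-\big(\sigma_l(\BZ)-\sigma_l(\widetilde\BZ)\big)^2\in\big[0,\sigma_l(\BZ-\widetilde\BZ)^2\big].
\]
Expanding the squares gives
\[
\E(\mathsf X_{\BZ,\bl}-\mathsf X_{\widetilde\BZ,\widetilde\bl})^2-\E(\mathsf Y_{\BZ,\bl}-\mathsf Y_{\widetilde\BZ,\widetilde\bl})^2
=\sum_l\lambda_l\widetilde\lambda_ld_l-\rho^2\|\BZ-\widetilde\BZ\|_F^2 .
\]
This is nonpositive by Lemma~\ref{l:fourier}(c), because $\sum_{l\in J}|\lambda_l\widetilde\lambda_l|\le1$. It vanishes if $\BZ=\widetilde\BZ$. So (G5) gives $\E\min_\KK\max_\Lambda\mathsf X\ge\E\min_\KK\max_\Lambda\mathsf Y$.

For $\BZ\in\KK$, Lemma~\ref{l:fourier}(c) and~\eqref{basic} yield
\[
\max_\Lambda\mathsf Y_{\BZ,\bl}\ge\frac{1-o(1)}n\min_J\|\bga_J\|
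-\sqrt2\,\rho\Big(\max_l\sigma_l(\PP_T\Ga)+c_3\sqrt{r/L}\,\max_i\|\Ga_i\|\Big).
\]
By (G1), (G2) and~\eqref{Sigma},
\[
\E\min_J\|\bga_J\|\ge(1-o(1))\sqrt n,\qquad
\E\max_l\sigma_l(\PP_T\Ga)\le\sqrt\delta+o(1),\qquad
\E\max_i\|\Ga_i\|\le C\sqrt{L/r}.
\]
Hence $\E\min_\KK\max_\Lambda\mathsf X\ge\rho(1-\sqrt{2\delta}-Cc_3-o(1))\ge c\rho$ if $c_3$ is small.

By Lemma~\ref{l:fourier}(c) and~\eqref{basic}, the min--max is a $C\rho/\sqrt m$-Lipschitz function of the $\BA_i$. So it is positive with probability at least $1-2e^{-cm}$. In that case $\KK$ does not meet $\ker\A$.
\end{proof}

\subsubsection{Constructing a dual certificate when $\beta+\delta<1$}

In this case $\delta<1/2$ and $q>1/2$. Set
\[
\bl=\tau\BQ\bxi,\qquad\tau=q^{-1}\sqrt{r/L}.
\]

\begin{lemma}\label{l:cert}
With probability $1-o(1)$,
\begin{align}
|\lag\A(\PP_T\BZ),\bl\rag-\lag\BZ,\BE\rag|&\le C\sqrt{\eps r/L}\,\|\BZ\|_B\quad\text{for all }\BZ,\label{onT}\\
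\max_i\|(\I-\bh_i\bh_i^*)\BB^*\diag(\bl)\bar\BA_i'\|&\le\sqrt{\beta/(1-\delta)}+o(1).\label{offT}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Proof of~\eqref{onT}.}
Let $\BM=\Ph_0^*\bl\in T$ and $t_l=\xi_l\bar\lambda_l/\sigma_l$. By~\eqref{decouple} and~\eqref{Psi},
\[
\lag\A(\PP_T\BZ),\bl\rag-\lag\BZ,\BE\rag=\lag\BZ,\BM\rag+\sum_l(t_l-1)\,\sigma_l(\Ps\PP_T\BZ)_l .
\]
Condition on $\Ph_0$. Then $\BM$ is Gaussian with covariance $\tau^2\Ph_0^*\BQ^2\Ph_0\preceq\frac14\tau^2\eps\I$. By~\eqref{Sigma} and (G1), $\max_l\sigma_l(\BM)\le\tau\sqrt\eps$ with probability $1-o(1)$. So~\eqref{basic} bounds the first term.

In the second term, the vector paired with $(t_l-1)_l$ lies in the range of $\BPi$. We may therefore replace $\bt$ by $\E\bt+\BPi(\bt-\E\bt)$, where the expectation is over $\bxi$. Now $\E t_l=\tau Q_{ll}/\sigma_l=1+o(1)$ by Lemma~\ref{l:diag}, and $\BPi(\bt-\E\bt)$ is uniformly $o(1)$ by Lemma~\ref{l:smooth}. Since $|(\Ps\PP_T\BZ)_l|\le\sigma_l(\BZ)$, the second term is $o(1)\sqrt{r/L}\,\|\BZ\|_B$.

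\emph{Step 2: Leaving out one block.}
Fix $i$. Each bound below holds with probability $1-O(L^{-2})$, which permits a union bound over $i$. Write $\widetilde\BA=\diag(\hat\bh_i)\BA_i'$ and $\BG=\widetilde\BA^*\BQ^{(i)}\widetilde\BA$. The Woodbury identity gives
\[
\bl=\tau\BQ^{(i)}\bxi-\tau\BQ^{(i)}\widetilde\BA\bv,\qquad
\bv=(\eps\I+\BG)^{-1}\widetilde\BA^*\BQ^{(i)}\bxi .
\]
The vector $\BQ^{(i)}\bxi$ is independent of $\BA_i'$. Since $(\BQ^{(i)})^2\preceq\BQ^{(i)}$, Lemmas~\ref{l:smooth} and~\ref{l:diag} give $\|\diag(\BQ^{(i)}\bxi)\BB\|^2\le q+o(1)$. By (G7), the first part of $\bl$ contributes to~\eqref{offT} at most
\[
(1+o(1))\,\tau\sqrt q\,(\sqrt K+\sqrt N)=\sqrt{\beta/q}+o(1)\le\sqrt{\beta/(1-\delta)}+o(1).
\]

\emph{Step 3: The second part of $\bl$ contributes $o(1)$.}
Given $\Ph_0$ and $\BA_i'$, this contribution is a seminorm of $\bv$. The vector $\bv$ is then Gaussian with covariance at most $(\eps\I+\BG)^{-1}\BG(\eps\I+\BG)^{-1}\preceq\I/(4\eps)$. By (G6), for the purpose of a tail bound we may replace $\bv$ by $\bv'/(2\sqrt\eps)$, where $\bv'$ is standard Gaussian and independent of everything else. We have $\tau\|\bv'\|\le C$.

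Condition on $\bv'$ and $\BQ^{(i)}$. Multiply $\BA_i'$ on the right by a unitary matrix with first column $\bv'/\|\bv'\|$. The result $[\bga,\BA'']$ is again standard Gaussian. With $\bze=\BQ^{(i)}(\hat\bh_i\circ\bga)$, the contribution is at most $C/\sqrt\eps$ times
\[
\|(\I-\bh_i\bh_i^*)\BB^*(\bze\circ\bar\bga)\|+\|\BB^*\diag(\bze)\bar\BA''\| .
\]
Lemma~\ref{l:smooth} gives $\|\diag(\bze)\BB\|\le2\|\hat\bh_i\|_\infty$. As $\BA''$ is independent of $\bze$, the second norm is at most $C\sqrt{N\mu_h^2/L}=o(1)$.

The vector $\BB^*(\bze\circ\bar\bga)$ has mean $\BB^*(Q^{(i)}_{ll}\hat h_{i,l})_l$. This is within $o(1)$ of $q\bh_i$, which is annihilated by $\I-\bh_i\bh_i^*$. Each of its $K$ coordinates is a quadratic form in $\bga$, whose matrix has Frobenius norm at most $L^{-1/2}$ and operator norm at most $(Lm)^{-1/2}$. By (G4), its distance from its mean is at most $C\sqrt{K\log L/L}=o(1)$.
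\end{proof}

Now let $\BZ\in\ker\A$ be nonzero. Then $\lag\A(\PP_T\BZ),\bl\rag=-\lag\BZ_{\TB},\A^*(\bl)\rag$, and Lemmas~\ref{l:nsp} and~\ref{l:cert} give
\[
|\lag\BZ,\BE\rag|\le\Big(\frac{C\sqrt\eps}{c_3}+\sqrt{\frac\beta{1-\delta}}+o(1)\Big)\|\BZ_{\TB}\|_*<\|\BZ_{\TB}\|_*,
\]
provided that $\eps$ was chosen small enough. By~\eqref{subgr}, $\BX$ is the unique minimizer.

\subsubsection{No dual certificate exists when $\beta+\delta>1$}

Choose $\eps$ so small that $q<\beta$. All statements below hold with probability $1-o(1)$, simultaneously for all $\bl$.

\emph{Step 1: A certificate has large norm.}
The subspace $U=\Ph_0(\ker\Ps)$ is independent of $\bxi$. Since $L-\rank\Ph_0\le\Tr\BQ$ and $\rank\Ps<2K=o(L)$, Lemma~\ref{l:diag} gives $\dim U^\perp\le(q+o(1))L$. If $\bl$ satisfies~\eqref{cert} and $\BZ\in\ker\Ps$, then by~\eqref{Psi},
\[
\lag\Ph_0\BZ,\bl\rag=\lag\Ph\BZ,\bl\rag=\lag\BZ,\BE\rag=0 .
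\]
So $\bl\in U^\perp$. The projection of $\Ph\BE=(\sigma_l\xi_l)_l$ onto $U^\perp$ has squared norm at most $(q+o(1))r$, by (G1). As $\lag\Ph\BE,\bl\rag=r$, we conclude that
\begin{equation}\label{long}
\|\bl\|^2\ge\frac r{q+o(1)} .
\end{equation}

\emph{Step 2: Such a vector violates the spectral constraint.}
By Lemma~\ref{l:local} and Lemma~\ref{l:fourier}(c), applied to the arcs $I_j$, every certificate lies in
\[
\mathcal B=\big\{\bl:\|\diag(\bl)\BB\|\le C/\sqrt N\big\}.
\]
This is the unit ball of a norm on $\CC^L$. Let $k=\lceil\sqrt N\rceil$, denote singular values in decreasing order by $s_j$, and define the seminorms
\[
F(\bl)=\Big(\frac1{rk}\sum_{i=1}^r\sum_{j=1}^ks_j\big(\A_i^*(\bl)\big)^2\Big)^{1/2},\qquad
F_0(\bl)=\big(\E F(\bl)^2\big)^{1/2}.
\]
For fixed $\bl\in\mathcal B$ we have $F_0(\bl)\le C$, and $F(\bl)$ is a $C/\sqrt{rkN}$-Lipschitz function of the $\BA_i$. Fix $t\in(0,1/2)$ and take a $t$-net of $\mathcal B$, in its own norm, with at most $(3/t)^{2L}$ points. Since $rkN/L\to\infty$, (G1) gives $|F-F_0|\le t$ on the net. It follows that $\sup_{\mathcal B}F\le C$, and then that $\sup_{\mathcal B}|F-F_0|\le Ct$. As $t$ is arbitrary, this supremum tends to zero in probability.

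The matrix $\A_i^*(\bl)$ is distributed as $\BS^{1/2}\Ga$, where $\BS=\BB^*\diag(\bl\circ\bar\bl)\BB$ and $\Ga$ is a standard complex Gaussian $K\times N$ matrix. The sum of the $k$ largest eigenvalues of $\Ga^*\BS\Ga$ is convex in $\BS$. Its expectation is invariant under unitary conjugation of $\BS$. Averaging over such conjugations replaces $\BS$ by $(\Tr\BS/K)\I=(\|\bl\|^2/L)\I$. So Jensen's inequality and (G7) give
\[
F_0(\bl)^2\ge(1-o(1))\frac{\|\bl\|^2}L(\sqrt K+\sqrt N)^2 .
\]
By~\eqref{long}, a certificate would have $F(\bl)^2\ge\beta/q-o(1)>1$. But~\eqref{cert} implies $F(\bl)\le1$. Hence $\BX$ is not a minimizer, and Theorem~\ref{t:sharp} is proved.\qed

\section{Conclusion}\label{s:concl}

The number of measurements needed by the convex program is governed by the quantity $D$, up to an additive term $K\log L$ in the Fourier model. With many users and random channels no logarithm remains, and the transition occurs where the theory for dense Gaussian measurements predicts.

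Several questions are not settled here. (i)~When $D\ll K\log L$, which requires $r\ll\log L$, our upper and lower bounds do not match. Proposition~\ref{p:log} shows that $D$ alone does not suffice for general $\BB_i$, but we do not know the exact order. (ii)~We do not know whether $\widetilde K$ can be replaced by $K_\mu$ in the first condition of~\eqref{cond} when the $\BB_i$ are unrelated to each other. (iii)~The exact constant is open for few users, for spectra that violate~\eqref{flat}, and for real encoding matrices. (iv)~Our lower bounds concern the program~\eqref{sdp}, and other algorithms may need fewer measurements.

\section{Appendix}

\subsection{Some useful auxiliary results}

We use the following known facts. For (G1), (G2) and (G4) see~\cite{Ver18,LT91}. Their complex versions follow by separating real and imaginary parts.

\begin{enumerate}
\item[(G1)] If $f$ is an $a$-Lipschitz function of a standard Gaussian array, then $\Pr(|f-\E f|>t)\le2e^{-ct^2/a^2}$. A seminorm $f$ is Lipschitz with $a\le C\,\E f$.

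\item[(G2)] Let $\Ga$ be an $n\times n'$ standard Gaussian matrix. Then $\E\|\BM\Ga\|\le C(\|\BM\|_F+\|\BM\|\sqrt{n'})$ for every fixed $\BM$. If $n\le cn'$, all $n$ singular values of $\Ga$ lie in $[\frac12\sqrt{n'},2\sqrt{n'}]$ with probability at least $1-2e^{-cn'}$.

\item[(G3)] (Symmetrization and contraction~\cite[Lemma 6.3 and Theorem 4.12]{LT91}.) For independent symmetric real processes $f_l$ and $p\ge1$,
\[
\Big\|\sup\Big|\sum_l(|f_l|-\E|f_l|)\Big|\Big\|_{L^p}\le4\Big\|\sup\Big|\sum_lf_l\Big|\Big\|_{L^p}.
\]

\item[(G4)] (Bernstein and Hanson--Wright.) Independent variables $Y_i$ with $\|Y_i\|_{\psi_1}\le a_i$ satisfy $\|\sum_iY_i\|_{L^p}\le C(\sum_ia_i+p\max_ia_i)$. For a standard Gaussian vector $\bga$, with probability at least $1-Ce^{-t}$,
\[
|\bga^*\BM\bga-\Tr\BM|\le C\big(\|\BM\|_F\sqrt t+\|\BM\|t\big).
\]

\item[(G5)] (Gordon~\cite{Gor85,LT91}.) Let $\mathsf X_{a,b}$ and $\mathsf Y_{a,b}$ be centered continuous Gaussian processes on a product of compact sets. Suppose that $\E(\mathsf X_{a,b}-\mathsf X_{a',b'})^2\le\E(\mathsf Y_{a,b}-\mathsf Y_{a',b'})^2$, with equality when $a=a'$. Then $\E\min_a\max_b\mathsf X_{a,b}\ge\E\min_a\max_b\mathsf Y_{a,b}$.

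\item[(G6)] (Anderson~\cite{And55}.) Increasing the covariance of a centered Gaussian vector increases the tail probabilities of every seminorm of it.

\item[(G7)] (Marchenko--Pastur law and convergence of the largest eigenvalue~\cite{BS10}.) Let $\Ga$ be a standard complex Gaussian $K\times N$ matrix, where $K,N\to\infty$ and $K/N$ has a finite positive limit. For $1\le k=o(N)$, $s_k(\Ga)/(\sqrt K+\sqrt N)\to1$ in probability. If $N\gg\log L$, then by (G1) also $\|\Ga\|\le(1+o(1))(\sqrt K+\sqrt N)$ with probability $1-O(L^{-2})$.
\end{enumerate}

\subsection{Useful facts about the low-frequency DFT matrix}

Let $m=L/K$. Row indices are taken modulo $L$, arc indices modulo $K$, and distances are cyclic. The $K$ arcs $I_j=\{l:(j-\frac12)m\le l<(j+\frac12)m\}$ have between $m/2$ and $2m$ elements each.

\begin{lemma}\label{l:fourier}
\begin{enumerate}
\item[(a)] There are unit vectors $\bth_j\in\CC^K$ with $\sum_j\bth_j\bth_j^*\preceq C\I$ such that
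\[
|(\BB\bth_j)_l|\ge\frac c{\sqrt m}\quad(l\in I_j),\qquad
|(\BB\bth_j)_l|\le\frac C{\sqrt m\,(1+|j-j'|)^2}\quad(l\in I_{j'}).
\]
\item[(b)] There is a real circulant matrix $\BV$ with $\BV\BB=\BB$ and
\[
|V_{lk}|+m|V_{l+1,k}-V_{lk}|\le\frac C{m\,(1+|l-k|/m)^2}.
\]
\item[(c)] For every partition of the rows into arcs $J$ with $n\le|J|\le n'$, and every tuple $\BZ$ of matrices with $K$ rows,
\[
\sum_J\max_{l\in J}\sigma_l(\BZ)^2\le\Big(\frac1n+\frac{4\pi}m\Big)\|\BZ\|_F^2,\qquad
\sum_J\min_{l\in J}\sigma_l(\BZ)\ge\Big(\frac1{n'}-\frac Cm\Big)\|\BZ\|_B .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Fej\'er kernel
\[
\mathcal F_n(t)=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)e^{2\pi\mathrm ikt/L}=\frac{\sin^2(\pi nt/L)}{n\sin^2(\pi t/L)}
\]
satisfies $\mathcal F_n(t)+\frac Ln|\mathcal F_n'(t)|\le C\min\{n,L^2/(nt^2)\}$ for $|t|\le L/2$. It satisfies $\mathcal F_n(t)\ge cn$ for $|t|\le L/(2n)$.

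(a) Let $n=\lceil K/2\rceil$ and $\omega_k=\max\{1-|k-n+1|/n,0\}$ for $0\le k<K$, so that $\|\bs\omega\|^2\asymp K$. Put $\bth_j=(\omega_ke^{2\pi\mathrm ikj/K})_k/\|\bs\omega\|$. Then
\[
|(\BB\bth_j)_l|=\frac{\mathcal F_n(l-jm)}{\sqrt L\,\|\bs\omega\|},\qquad
\sum_j\bth_j\bth_j^*=\frac{K\diag(\bs\omega)^2}{\|\bs\omega\|^2}.
\]

(b) If $L<3K$, take $\BV=\I$. Otherwise take the de la Vall\'ee Poussin kernel $V_{lk}=(2\mathcal F_{2K}-\mathcal F_K)(l-k)/L$. Its multiplier equals $1$ at all frequencies of absolute value less than $K$.

(c) This is the Sobolev argument from Gallagher's proof of the large sieve~\cite{Gal67}. Let $\bs\nu_l=(\bb_l^*\BZ_i)_i$, so that $\sigma_l(\BZ)=\|\bs\nu_l\|$. On an arc, the maximum and the minimum of a sequence differ from its mean by at most its total variation. Parseval's identity gives $\sum_l\|\bs\nu_{l+1}-\bs\nu_l\|^2\le(2\pi/m)^2\|\BZ\|_F^2$. By the Cauchy--Schwarz inequality, $\sigma_l(\BZ)^2$ has total variation at most $(4\pi/m)\|\BZ\|_F^2$. Finally, $\bs\nu_l=\sum_kV_{lk}\bs\nu_k$, and (b) shows that $\sigma_l(\BZ)$ has total variation at most $(C/m)\|\BZ\|_B$.
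\end{proof}

\end{document}
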